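\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frac}{\operatorname{Frac}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\title{Absolute Galois groups of skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every profinite group is the absolute Galois group of a skew field. More precisely, given a profinite group $\Gg$, we construct a Galois extension $\Omega/H$ with group $\Gg$ such that every extension of $H$ of finite left or right degree embeds in $\Omega$, while $\Omega$ has no proper extension of finite degree. In particular, the Artin--Schreier theorem fails for skew fields. We then determine the finite embedding problems that are solvable over $H(t)$ for all $H$ with a given algebraically closed centre of characteristic $0$: they are those whose kernel is a direct factor. Thus Pop's theorem, which Behajaina, Deschamps and Legrand extended to fields of finite dimension over an ample centre, is false for arbitrary skew fields. So is the noncommutative form of the D\`ebes--Deschamps conjecture.
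\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse Galois theory over arbitrary fields}

Following Artin, an extension of fields\footnote{Fields are not assumed to be commutative, and a \emph{skew field} is a noncommutative field. Commutative fields are denoted by lower case letters.} $L/H$ is \emph{Galois} if $H$ is the fixed field of $\Aut(L/H)$. One may therefore ask which groups are Galois groups over a given field $H$, and which embedding problems over $H$ can be solved.

When $H$ has finite dimension over its centre $h$, these questions reduce to commutative ones. Indeed, Deschamps and Legrand \cite{DL20} show that every Galois extension of $H$ with finite group has the form $H\otimes_h\ell$. For arbitrary $H$, extending the centre still produces Galois extensions. In this way, every finite group has been realized over the rational function field $H(t)$ in a central variable, provided that $h$ contains an ample field, and over several related fields \cite{DL20,ALP20,Beh21,Ass25}. Galois extensions of a different kind come from finite groups acting on free fields \cite{DV25}. These results construct extensions. They do not say what the collection of \emph{all} finite extensions of a skew field can look like.

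\subsection{Absolute Galois groups and embedding problems}

The finite separable commutative extensions of a commutative field are described by its absolute Galois group. Deciding which profinite groups occur is a basic open problem, and the known restrictions are severe. The oldest is the Artin--Schreier theorem: a finite absolute Galois group has order at most $2$. See \cite{FJ08} for background.

For rational function fields, the main conjecture is due to D\`ebes and Deschamps \cite{DD97}. Let $L/H$ be an outer Galois extension with finite group (see \S\ref{ssec:ext}). A \emph{finite embedding problem} is an epimorphism $\alpha:G\to\Gal(L/H)$ with $G$ finite. A \emph{geometric solution} consists of a Galois extension $E/H(t)$ containing $L(t)$ and an isomorphism $\beta:\Gal(E/H(t))\to G$ such that $\alpha\circ\beta$ is the restriction to $L$. The conjecture predicts, in particular, that every split $\alpha$ has a geometric solution when $H$ is commutative. Pop \cite{Pop96} proved it for ample fields, a class that contains the algebraically closed ones. Behajaina, Deschamps and Legrand \cite[Th\'eor\`eme 1.2]{BDL20} obtained geometric solutions for all split $\alpha$ when $H$ has finite dimension over an ample centre. See \cite{FL20,Leg21} for further results in finite dimension. As noted in \cite[\S3.2.1]{BDL20}, embedding problems make sense without any assumption on the dimension.

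\subsection{Content of the paper}

The paper has two objectives. Throughout, an extension is called \emph{finite} if its left degree or its right degree is finite. These two degrees differ in general \cite{Coh95}.

First, we show that the absolute Galois group of a skew field is subject to no restriction.

\begin{theo}\label{thm:main}
Let $\Gg$ be a profinite group, and let $k$ be an algebraically closed commutative field of characteristic $0$ such that $\Gg$ has at most $|k|$ open subgroups. There is an outer Galois extension $\Omega/H$ of skew fields with centre $k$ having the following properties.

\noindent{\rm 1)} We have $\Gal(\Omega/H)=\Gg$. The field $\Omega$ is the union of the fixed fields $\Omega^U$ of the open subgroups $U$, and $\Omega^U/H$ has left and right degree $[\Gg:U]$.

\noindent{\rm 2)} Every finite extension of $H$ is $H$-isomorphic to $\Omega^U$ for an open subgroup $U$ of $\Gg$, which is unique up to conjugacy.

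\noindent{\rm 3)} Statements {\rm 1)} and {\rm 2)} remain true if $\Gg$ is replaced by a closed subgroup and $H$ by the fixed field of that subgroup. In particular, $\Omega$ has no proper finite extension.
\end{theo}

In 2), the extension is not assumed to be Galois, to be outer, or to centralize $k$. Even $\Cc$ has a proper finite extension in this sense, namely the quaternions. For finite groups, the theorem gives the following.

\begin{coro}
For every finite group $\Gamma$, there is a Galois extension $L/H$ of skew fields with centre $\Cc$ and with group $\Gamma$ such that $L$ has no proper finite extension. The finite groups that are Galois groups over $H$ are exactly the quotients of $\Gamma$.
\end{coro}

Second, we determine how much of Pop's theorem survives in infinite dimension, when the centre is algebraically closed of characteristic $0$.

\begin{theo}\label{thm:ep}
Let $k$ be an algebraically closed commutative field of characteristic $0$, and let $\Gamma$ be a finite group.

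\noindent{\rm 1)} Let $L/H$ be a Galois extension with group $\Gamma$ such that $H$ has centre $k$. A finite embedding problem $\alpha:G\to\Gal(L/H)$ has a geometric solution if $\ker\alpha$ is a direct factor of $G$.

\noindent{\rm 2)} There is such an extension $L/H$ for which no other finite embedding problem $G\to\Gal(L/H)$ has a geometric solution.
\end{theo}

For example, some skew field $H$ with centre $\Cc$ has a split embedding problem $S_3\to\Gal(L/H)=\Zz/2\Zz$ with no solution over $H(t)$. So the finite dimension hypothesis in \cite[Th\'eor\`eme 1.2]{BDL20} cannot be removed. Statement 1) is an easy consequence of the methods of \cite{Beh21,BDL20}, and the new content is 2).

The field $\Omega$ is obtained from an infinite product of curves, whose factors are shifted by a nilpotent group $\Lambda$. If $\omega$ is the function field of this product, then $\Omega$ is the field of fractions of the skew group ring $\omega[\Lambda]$. The main step, Proposition \ref{prop:structure}, shows that a finite extension of $H$ is generated by a $\Lambda$-stable subfield of finite dimension over $\omega^{\Gg}$. We then use the rigidity of the shift to descend this subfield to a single curve, where Tsen's theorem applies.

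This strategy is borrowed from the theory of von Neumann algebras. There, Vaes \cite{Vae08} computed the finite index bimodules of certain Bernoulli crossed products, and Falgui\`eres and Vaes \cite{FV10} realized the representation category of any compact group as the bimodule category of a factor. The latter result is the closest analogue of Theorem \ref{thm:main} that we know. Our use of finite-dimensional subbimodules imitates Popa's intertwining technique \cite{Popa06}, and our use of derivations is in the spirit of Peterson \cite{Pet09}. Proposition \ref{prop:semilinear} is a birational version of a theorem of Schmidt \cite{Sch95} on cocycles of shifts. The proofs below are algebraic and use no result from these five papers.

\section{Preliminaries}

This part gathers the material on extensions, groups and curves that enters the construction. From now on, $k$ is an algebraically closed commutative field of characteristic $0$. We use Tsen's theorem in the following form: a finite-dimensional algebra without zero divisors over a commutative field of transcendence degree $1$ over $k$ is commutative.

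\subsection{Field extensions}\label{ssec:ext}

An extension $E/H$ is \emph{outer} if the centralizer $C$ of $H$ in $E$ equals the centre $z$ of $E$. If a finite group $G$ acts faithfully on $E$ and $E/E^G$ is outer, then $\Gal(E/E^G)=G$ and both degrees of $E/E^G$ equal $|G|$ \cite[\S3.3]{Coh95}. In characteristic $0$, every Galois extension with finite group is outer. Indeed, $C^*/z^*$ embeds in the Galois group and $z$ is infinite, so $C=z$.

Let $f$ be a commutative field of characteristic $0$, and let $W$ be an $f$-bimodule of finite right dimension. Then $W$ is the direct sum of its primary components $W_\mm$, where $\mm$ runs over the maximal ideals of $f\otimes_\Zz f$. The left action of $f$ on $W\otimes_f\overline f$ can be put in triangular form. Its diagonal entries are ring homomorphisms $\theta:f\to\overline f$, which we call the \emph{eigenvalues} of $W$. If $W_\mm\ne0$, the eigenvalues of $W_\mm$ are the maps $y\mapsto\iota(y\otimes1)$, where $\iota$ runs over the embeddings of $(f\otimes f)/\mm$ in $\overline f$ over $1\otimes f$. They form one orbit under $\Gal(\overline f/f)$.

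\begin{lemma}\label{lem:eigen}
Let $W$ and $W'$ be $f$-bimodules of finite right dimension. Every eigenvalue of $W\otimes_fW'$ has the form $\widetilde{\theta'}\circ\theta$, where $\theta$ and $\theta'$ are eigenvalues of $W$ and $W'$, and $\widetilde{\theta'}:\overline f\to\overline f$ extends $\theta'$.
\end{lemma}

\begin{proof}
The space $W'\otimes_f\overline f$ has a filtration whose quotients are lines on which $f$ acts through the various $\theta'$. The corresponding quotients of $W\otimes_fW'\otimes_f\overline f$ are the spaces $W\otimes_{f,\theta'}\overline f=(W\otimes_f\overline f)\otimes_{\overline f,\widetilde{\theta'}}\overline f$.
\end{proof}

\subsection{A nilpotent group}

We need a nilpotent Lie algebra whose automorphisms are all unipotent. Such algebras go back to Dyer \cite{Dye70}, and the following one is easy to handle. Put $R=\Qq[\varepsilon]/(\varepsilon^5)$ and $\nn=\Qq\xi\oplus\Qq\eta\oplus R$, with brackets
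$$[\xi,\eta]=1\in R,\qquad[\xi,r]=\varepsilon r,\qquad[\eta,r]=(\varepsilon^3+\varepsilon^4)r,\qquad[r,r']=0\qquad(r,r'\in R).$$
This is a nilpotent Lie algebra with derived algebra $R$. Let $\Lambda$ be the set $\nn$ with the Campbell--Hausdorff product. It is a countable, divisible, torsion-free nilpotent group. By the Malcev correspondence, its endomorphisms are those of $\nn$.

\begin{lemma}\label{lem:group}
{\rm 1)} The group $\Lambda$ has no proper subgroup of finite index, and its injective endomorphisms are bijective.

\noindent{\rm 2)} If a group $T$ contains $\Lambda$ with finite index, then $T=\Lambda\times T_0$ with $T_0$ finite.
\end{lemma}

\begin{proof}
1) This holds because $\Lambda$ is divisible and $\nn$ has finite dimension.

2) The adjoint action on $R$ identifies $\nn/R$ with the plane spanned by the operators $\varepsilon$ and $\varepsilon^3+\varepsilon^4$. An automorphism $\varphi$ of $\nn$ acts on this plane as conjugation by $\varphi|_R$. It sends $\varepsilon$ to $p\varepsilon+q(\varepsilon^3+\varepsilon^4)$, where $p\neq0$ because $\varepsilon^4\ne0$. It therefore sends $\varepsilon^3+\varepsilon^4$ to $p^3\varepsilon^3+p^4\varepsilon^4$, and this forces $p=1$. So $\varphi$ is unipotent on $\nn/R$, hence on $\nn$. Thus $\Aut(\Lambda)$ is torsion-free.

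By 1), $\Lambda$ equals its normal core in $T$. The quotients of its upper central series are $\Qq$-vector spaces, and a finite group has no second cohomology with such coefficients. By induction along this series, $\Lambda$ has a complement $T_0$ in $T$. Being finite, $T_0$ acts trivially on $\Lambda$.
\end{proof}

\subsection{Twisted fields of fractions}

Let $\Lambda$ act faithfully on a commutative field $f$. The skew group ring $f[\Lambda]=\bigoplus_\lambda fu_\lambda$ is defined by $u_\lambda u_\mu=u_{\lambda\mu}$ and $u_\lambda y=\lambda(y)u_\lambda$ for $y\in f$. Since $\Lambda$ is orderable, this ring embeds in the field $f((\Lambda))$ of Malcev--Neumann series \cite[\S2.4]{Coh95}. Finitely generated subgroups of $\Lambda$ are polycyclic, so $f[\Lambda]$ is a directed union of noetherian domains. It is thus a left and right Ore domain, and we write $f(\Lambda)\subseteq f((\Lambda))$ for its field of fractions. The map $yu_\lambda\mapsto u_\lambda^{-1}y$ extends to an anti-automorphism $*$ of $f(\Lambda)$.

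Let $V$ be a right $f$-subspace of a right $f(\Lambda)$-vector space $E$. By clearing denominators, we see that
\begin{equation}\label{eq:direct}
V\otimes_ff(\Lambda)\to E\text{ is injective if the sum }\textstyle\sum_\lambda Vu_\lambda\text{ is direct.}
\end{equation}

\begin{lemma}\label{lem:galois}
Let $\omega/f$ be a Galois extension of commutative fields with group $\Gg$. Let $\Lambda$ act on $\omega$, commuting with $\Gg$ and acting faithfully on $f$. Put $\Omega=\omega(\Lambda)$ and $H=f(\Lambda)$, and let $\Gg$ act on $\Omega$ by fixing the $u_\lambda$.

\noindent{\rm 1)} The centralizer of $f$ in $\Omega$ is $\omega$, and that of $H$ is $\omega^\Lambda$.

\noindent{\rm 2)} We have $\Omega^U=\omega^U(\Lambda)$ for every closed subgroup $U$ of $\Gg$. If $U$ is open, both degrees of $\Omega^U/H$ equal $[\Gg:U]$. The field $\Omega$ is the union of the $\Omega^U$ with $U$ open.

\noindent{\rm 3)} For every closed subgroup $U$, each $H$-embedding $\Omega^U\to\Omega$ is induced by an element of $\Gg$.
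\end{lemma}

\begin{proof}
1) This follows by comparing coefficients in $\omega((\Lambda))$.

2) Let $U$ be open. By \eqref{eq:direct}, $\omega^UH$ is a right $H$-space of dimension $[\Gg:U]$. Left multiplication by a nonzero element of $\omega^U[\Lambda]$ is an injective endomorphism of this space, hence a bijective one. So $\omega^UH=\omega^U(\Lambda)$, and applying $*$ gives the left degree. Taking the union over $U$ gives $\Omega=\omega\otimes_fH$ as a $\Gg$-module. The description of the fixed fields follows.

3) By 1), such an embedding maps $\omega^U$ into $\omega$. It therefore agrees on $\omega^U$ with an element of $\Gg$, and both maps fix the $u_\lambda$.
\end{proof}

\subsection{Fields of transcendence degree one}

Fix the function field $b$ of a curve of genus $4$ over $k$. By Douady's theorem \cite{Dou64}, the absolute Galois group of $k(t)$ is free profinite of rank $|k|$, and hence so is its open subgroup $\Gal(\overline b/b)$. Consequently,
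\begin{equation}\label{eq:douady}
\text{every profinite group with at most $|k|$ open subgroups is a Galois group over $b$}
\end{equation}
(see \cite[Chapter 17]{FJ08} for these facts on free profinite groups).

\begin{lemma}\label{lem:curves}
Let $a_0$ be a commutative algebraic extension of $b$. Then $a_0$ belongs to a family $(a_i)_{i\in I}$ of commutative fields of transcendence degree $1$ over $k$, with $0,1\in I$ and $|I|>|k|$, such that:

\noindent{\rm 1)} each $a_i$ contains the function field of a curve of genus at least $2$;

\noindent{\rm 2)} the $a_i$ are pairwise nonisomorphic over $k$;

\noindent{\rm 3)} for $i\ne0$, the group $\Aut(a_i/k)$ is torsion-free;

\noindent{\rm 4)} if an isomorphism $a_1\to a_i$ induces an automorphism of finite order of $k$, then it induces the identity of $k$.
\end{lemma}

\begin{proof}
The pairs $(F,\overline F)$ of conjugate ternary quartic forms over $\Qq(\sqrt{-1})$ are Zariski dense among all pairs of quartic forms over $k$. A general plane quartic is smooth and has no nontrivial automorphism, and two general quartics are not isomorphic. So there is a smooth quartic over $\Qq(\sqrt{-1})$ which, over $k$, has no nontrivial automorphism and is not isomorphic to its conjugate. Let $a_1$ be its function field over $k$.

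All the other $a_i$ will contain $b$, so none of them is a function field of genus $3$. In 4), we therefore have $i=1$. By the Artin--Schreier theorem, a nontrivial automorphism of finite order of $k$ sends $\sqrt{-1}$ to $-\sqrt{-1}$. The choice of the quartic excludes this, which gives 4).

Next, choose an epimorphism from $\Gal(\overline b/b)$ to the product of $|k|$ copies of $\Zz/2\Zz$. A Sylow $2$-subgroup of $\Gal(\overline b/b)$ is free pro-$2$ and maps onto this product. The product has $2^{|k|}$ subgroups $W$ of order $4$. For each $W$, choose a closed subgroup $P_W$ of the Sylow subgroup that is generated by two elements and has image $W$. Then $P_W$ is free pro-$2$ of rank $2$. Let $a_W$ be its fixed field.

The $P_W$ are pairwise nonconjugate, so the $a_W$ are pairwise nonisomorphic over $b$. There are at most $|k|$ embeddings of $b$ in a given $a_W$ over $k$. Hence each $k$-isomorphism class contains at most $|k|$ of the $a_W$, and there are more than $|k|$ classes. We complete the family by choosing one $a_W$ in each class other than that of $a_0$.

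It remains to check 3) for $a_W$. Suppose that $a_W$ has a $k$-automorphism of prime order $p$. The absolute Galois group $P$ of its fixed field contains $P_W$ with index $p$, and has cohomological dimension at most $1$ by Tsen's theorem. If $p$ is odd, then $P$ has a Sylow subgroup of order $p$, which is impossible. If $p=2$, then $P$ is free pro-$2$ of some finite rank $r$. Schreier's formula gives $2-1=2(r-1)$, which is also impossible.
\end{proof}

\section{Construction of the fields}\label{sec:construction}

In this part, we define $\Omega/H$ and establish three properties of the construction. We fix a commutative Galois extension $a_0/b$, a family $(a_i)_{i\in I}$ as in Lemma \ref{lem:curves}, and a closed subgroup $\Gg$ of $\Gal(a_0/b)$.

\subsection{Notation}

Put $S=\Lambda\times I$. For $s=(\lambda,i)\in S$, let $a_s$ be a copy of $a_i$. Let $c$ be one of the fields $k$, $k(t)$, $\overline{k(t)}$, and put
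$$\omega_c=\Frac\Big(c\otimes_k\bigotimes_{s\in S}a_s\Big).$$
All tensor products here are over $k$. They are domains because $k$ is algebraically closed. The group $\Lambda$ acts on $S$ by $\mu(\lambda,i)=(\mu\lambda,i)$, and hence on $\omega_c$ by permuting the factors. The group $\Gg$ acts simultaneously on all the $a_{(\lambda,0)}$, and trivially on the other factors. The two actions commute and fix $c$. We put
$$f_c=\omega_c^{\Gg},\qquad\Omega_c=\omega_c(\Lambda),\qquad H_c=f_c(\Lambda),$$
and drop the index when $c=k$. For $c=k(t)$, we have $H_c=H(t)$ and $\Omega_c=\Omega(t)$. The extension $\omega_c/f_c$ is Galois with group $\Gg$, and $\omega_{\overline c}/f_c$ is Galois with group $\Gg\times\Gal(\overline c/c)$. Note that $|f_c|\geq|I|>|k|$.

For $P\subseteq S$, let $\omega_c[P]$ be the subfield generated by $c$ and the $a_s$ with $s\in P$. Since $k$ is algebraically closed, the fields $\omega_c[P]$ and $a_s$ are algebraically closed in $\omega_c$.

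Choose a nonzero $k$-derivation of each $a_i$. Let $\partial_s$ be the derivation of $\omega_c$ that agrees with it on $a_s$ and vanishes on $\omega_c[S\setminus\{s\}]$. The \emph{support} of $y\in\omega_c$ is the finite set of all $s$ with $\partial_sy\ne0$. Since the characteristic is $0$, the support of $y$ is contained in $P$ if and only if $y\in\omega_c[P]$. In particular,
\begin{equation}\label{eq:free}
\text{every element of $\omega_c\setminus c$ has trivial stabilizer in $\Lambda$.}
\end{equation}
By Lemma \ref{lem:galois}, $\Omega_c/H_c$ is therefore an outer Galois extension with group $\Gg$, and both fields have centre $c$.

\subsection{Automorphisms}

The first lemma is a form of the theorem of de Franchis.

\begin{lemma}\label{lem:franchis}
Let $a$ be a commutative field of transcendence degree $1$ over $k$ that contains the function field of a curve $C$ of genus at least $2$. Let $\theta:a\to\omega_c$ be a ring homomorphism with $\theta(k)\subseteq k$. Then $\theta(a)$ is contained in $c$ or in one of the $a_s$.
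\end{lemma}

\begin{proof}
Take $C$ smooth and projective, and embed $C'=C\times_{k,\theta}k$ in its Jacobian. The restriction of $\theta$ to $k(C)$ defines a point of $C'(\omega_c)$. This point is given by a rational map $X_1\times\dots\times X_r\dashrightarrow C'$, where the $X_j$ are smooth projective curves whose function fields lie in distinct factors $c$ or $a_s$. As a map to the Jacobian, it is a morphism of the form $g_1(x_1)+\dots+g_r(x_r)$.

Suppose that two of the $g_j$ are nonconstant, say $g_1$ and $g_2$. Then $C'=g_1(X_1)+g_2(x_2)+\dots+g_r(x_r)$ for all $x_2,\dots,x_r$. So $C'$ is stable under infinitely many translations, which contradicts the finiteness of $\Aut(C')$. Hence $\theta(k(C))$ lies in a single factor. That factor is algebraically closed in $\omega_c$, so it contains $\theta(a)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\theta$ be an automorphism of $\omega$ that commutes with $\Lambda$ and satisfies $\theta^m\in\Gg$ for some $m\geq1$. Then $\theta$ acts on all the $a_{(\lambda,0)}$ through a single element of $\Aut(a_0/k)$, and acts trivially on the other $a_s$.
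\end{lemma}

\begin{proof}
We have $\theta(k)=k$, because $k=\omega^\Lambda$. By Lemma \ref{lem:franchis}, applied to $\theta$ and $\theta^{-1}$, the map $\theta$ permutes the $a_s$. Since it commutes with $\Lambda$, we can write $\theta(a_{(\lambda,i)})=a_{(\lambda\mu_i,j_i)}$. By Lemma \ref{lem:curves} 4), $\theta$ is $k$-linear, and so $j_i=i$ by Lemma \ref{lem:curves} 2). Now $\theta^m\in\Gg$ gives $\mu_i^m=1$, that is, $\mu_i=1$. For $i\ne0$, the restriction of $\theta$ to $a_{(\lambda,i)}$ has finite order, so it is trivial by Lemma \ref{lem:curves} 3).
\end{proof}

\subsection{Semilinear representations}

\begin{prop}\label{prop:semilinear}
Let $V$ be a finite-dimensional $\omega_c$-vector space with a semilinear action of $\Lambda$. Let $V^{\rm fin}$ be the set of vectors whose orbit spans a finite-dimensional $c$-space. Then $V=V^{\rm fin}\otimes_c\omega_c$.
\end{prop}

\begin{proof}
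Choose a subgroup $\Zz^2$ of $\Lambda$ containing a central element $\gamma\ne1$ of $\Lambda$, for instance the subgroup generated by $\varepsilon^3$ and $\varepsilon^4$. It acts freely on $S$, so there is an equivariant map $p:S\to\Zz^2$. For $Q\subseteq\Zz^2$, write $\omega[Q]=\omega_c[p^{-1}Q]$ and $Q'=\Zz^2\setminus Q$. We regard $\Zz^2$ as the usual grid graph.

Fix a basis $e=(e_1,\dots,e_n)$ of $V$. Choose a square $B$ centred at $0$ such that the matrices expressing $\lambda e$ in terms of $e$, for the four neighbours $\lambda$ of $0$, lie in $\GL_n(\omega[B])$. If $\lambda$ and $\mu$ are adjacent, the bases $\lambda e$ and $\mu e$ then differ by an element of $\GL_n(\omega[\lambda+B])$.

Let $Q$ be finite. The complement of $Q+B$ has exactly one infinite connected component $X_Q$, and $\lambda+B\subseteq Q'$ for all $\lambda\in X_Q$. So the $\omega[Q']$-span $V_Q$ of $\lambda e$ does not depend on $\lambda\in X_Q$. Any basis of $V$ contained in $V_Q$ is an $\omega[Q']$-basis of $V_Q$. Taking $\lambda$ far from the origin, we obtain
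$$V_{Q_1\cup Q_2}=V_{Q_1}\cap V_{Q_2},\qquad\mu V_Q=V_{\mu+Q}\quad(\mu\in\Zz^2).$$
If $q\notin B$, then $0\in X_{\{q\}}$, because the complement of a square is connected. Hence $e$ is a basis of $V_{\{q\}}$, and therefore of $V_Q$ for every finite $Q$ disjoint from $B$.

We now construct a common basis of all the $V_Q$. Let $eg$ be a basis of $V_B$, and choose a finite set $Q$ disjoint from $B$ with $g\in\GL_n(\omega[B\cup Q])$. Let $eg_1$ be a basis of $V_{B\cup Q}$. It is also a basis of $V_Q$ and of $V_B$, so
$$g=g_1h,\qquad g_1\in\GL_n(\omega[Q']),\qquad h\in\GL_n(\omega[B']).$$
There is a finitely generated $k$-subalgebra $A$ of $\bigotimes_{p(s)\in Q}a_s$ such that the entries of $g$ are quotients of elements of $\omega[B]\otimes_kA$, and those of $h$ are quotients of elements of $\omega[(B\cup Q)']\otimes_kA$. By the Nullstellensatz, there is a $k$-homomorphism $A\to k$ under which neither the denominators nor $\det g$ vanish. This specialization fixes $\omega[Q']$, and so it gives
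$$g_0=g_1h_0,\qquad g_0\in\GL_n(\omega[B]),\qquad h_0\in\GL_n(\omega[(B\cup Q)']).$$
The basis $w=eg_0=(eg_1)h_0$ lies in $V_{\{q\}}$ for $q\notin B$ by the first expression, and in $V_B$ by the second. It is thus a basis of every $V_Q$. So its $c$-span $W$ equals $\bigcap_QV_Q$, which is stable under $\Zz^2$.

Finally, let $v\in V$, and let $\Sigma$ be the union of the supports of its coordinates in the basis $w$. Since $\gamma$ acts on $w$ by a matrix in $\GL_n(c)$, the corresponding set for $\gamma^jv$ is $\gamma^j\Sigma$. If the $\gamma^jv$ span a finite-dimensional $c$-space, the sets $\gamma^j\Sigma$ stay in a finite subset of $S$, and so $\Sigma$ is empty. Hence $W$ is exactly the set of vectors whose $\gamma$-orbit spans a finite-dimensional $c$-space. As $\gamma$ is central, $W$ is stable under $\Lambda$, and $W=V^{\rm fin}$.
\end{proof}

If $V$ is also a $c$-algebra on which $\Lambda$ acts by automorphisms, then $V^{\rm fin}$ is a subalgebra.

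\begin{coro}\label{cor:etale}
Assume that $c$ is algebraically closed. Let $z$ be a $\Lambda$-stable subfield of $\omega_c$, and let $r/z$ be a finite commutative extension with an action of $\Lambda$ extending the action on $z$. Then every $z$-embedding $r\to\overline{\omega_c}$ takes its values in $\omega_c$ and is $\Lambda$-equivariant.
\end{coro}

\begin{proof}
Apply the proposition to the reduced algebra $V=r\otimes_z\omega_c$. We get $V^{\rm fin}\cong c^m$, and hence $V\cong\omega_c^m$, where $m=[r:z]$. By Lemma \ref{lem:group} 1), $\Lambda$ fixes the idempotents. So the $m$ projections $V\to\omega_c$ are equivariant.
\end{proof}

\subsection{Derivations}

\begin{lemma}\label{lem:der}
There are derivations $d_i:H_c\to H_c\otimes_{f_c}H_c$, for $i\in I\setminus\{0\}$, such that:

\noindent{\rm 1)} each element of $H_c$ is killed by all but finitely many $d_i$;

\noindent{\rm 2)} if $J\subseteq I$ is finite and contains $0$, then $\bigcap_{i\notin J}\ker d_i$ has cardinality at most $|k|$.
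\end{lemma}

\begin{proof}
We omit the index $c$. For $i\ne0$, the derivation $\partial_{(\lambda,i)}$ commutes with $\Gg$, so it preserves $f$. The tensors $u_\lambda\otimes u_\lambda^{-1}$ commute with $f$. Hence
$$d_i(y)=\sum_{\lambda}\partial_{(\lambda,i)}(y)\,u_\lambda\otimes u_\lambda^{-1}$$
defines a derivation on $f$, and $d_i(\mu y)=u_\mu d_i(y)u_\mu^{-1}$. It thus extends to $f[\Lambda]$ with $d_i(u_\mu)=0$. The homomorphism $y\mapsto(y,d_iy)$ from $f[\Lambda]$ to the square-zero extension $H\oplus(H\otimes_fH)$ sends nonzero elements to units, so $d_i$ extends to $H$.

Put $f_J=f\cap\omega[\Lambda\times J]$. The field $f_J(\Lambda)$ has cardinality $|k|$ and is killed by $d_i$ for $i\notin J$. The union of these fields is $H$, which proves 1).

For 2), let $v\in H$ be killed by every $d_i$ with $i\notin J$. We show that $v\in f_J(\Lambda)$. Write $v=\sum_\mu v_\mu u_\mu$ in $f((\Lambda))$. For $y\in f$, compose $d_i$ with the bimodule map $H\otimes_fH\to H$ given by $p\otimes q\mapsto pyq$. The result is the derivation of $H$ that kills the $u_\mu$ and restricts to $\sum_\lambda\lambda(y)\partial_{(\lambda,i)}$ on $f$. This restriction commutes with $\Lambda$, so the derivation acts on series coefficient by coefficient. Therefore
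$$\sum_\lambda\lambda(y)\,\partial_{(\lambda,i)}(v_\mu)=0\qquad(y\in f,\ \mu\in\Lambda,\ i\notin J).$$
By the linear independence of automorphisms, all the $\partial_{(\lambda,i)}(v_\mu)$ vanish. That is, $v_\mu\in f_J$ for all $\mu$.

Now write $qv=p$ with $p,q\in f[\Lambda]$ and $q\ne0$. Choose an $f_J$-linear form $\psi:f\to f_J$ that is nonzero on some coefficient of $q$. Applying $\psi$ to coefficients gives $\psi(q)v=\psi(p)$, and so $v\in f_J(\Lambda)$.
\end{proof}

\section{Classification of the finite extensions}

We keep the notation of \S\ref{sec:construction}. Both theorems of the introduction rest on the following proposition.

\begin{prop}\label{prop:structure}
Let $E/H_c$ be an extension of finite right degree $n$. Assume either that $c=k$, or that $c=k(t)$ and $c$ is central in $E$. Then $E$ has a subfield $D$ containing $f_c$ such that:

\noindent{\rm 1)} $D$ has right dimension $n$ over $f_c$ and is normalized by all the $u_\lambda$;

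\noindent{\rm 2)} the sum $\sum_\lambda Du_\lambda$ is direct, and $E=DH_c$;

\noindent{\rm 3)} every eigenvalue of the $f_c$-bimodule $D$ takes its values in $\omega_{\overline c}$, commutes with $\Lambda$, and maps each field $a_s^{\Gg}$ into some $a_{s'}$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:structure}}

We write $f$ and $H$ for $f_c$ and $H_c$.

\medskip\noindent\emph{Step 1: choice of an element $x\in f$.}
As an $f$-$H$-bimodule, $E$ has finite length. On each composition factor, the left action of $f$ and the right action of $c$ generate a commutative ring of bimodule endomorphisms. This ring is a domain by Schur's lemma, so at most $|k|$ of its elements are algebraic over $c$. Since $|f|>|k|$, we can choose $x\in f$ that is transcendental over $c$ on every composition factor.

Regard $E$ as an $f[X]$-module, where $f$ acts on the right and $X$ acts as left multiplication by $x$. By the choice of $x$, every nonzero element of $c[X]$ acts injectively. Let $M$ be the torsion submodule of $E$. It is stable under left multiplication by $f$ and under right multiplication by the $u_\lambda$.

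\medskip\noindent\emph{Step 2: the right $H$-span $MH$ equals $E$.}
Choose a right $H$-basis of $E$ whose first $r$ vectors span $MH$. This identifies $E$ with the space of columns of length $n$, and left multiplication becomes a homomorphism $\phi:H\to{\rm M}_n(H)$. If $E^\vee$ denotes the space of rows, then ${\rm M}_n(H\otimes_fH)=E\otimes_fE^\vee$.

By Lemma \ref{lem:der}, there is a finite set $J\ni0$ such that $d_i$ kills the entries of $\phi(x)$ for all $i\notin J$. Fix $i\notin J$ and $y\in f$, and let $\Delta$ be the matrix obtained by applying $d_i$ to the entries of $\phi(y)$. Differentiating the relation $\phi(x)\phi(y)=\phi(y)\phi(x)$ gives $\phi(x)\Delta=\Delta\phi(x)$. Write $\Delta=\sum_jv_j\otimes w_j$, where the rows $w_j$ are left linearly independent over $f$. Then
$$\sum_jxv_j\otimes w_j=\sum_jv_j\otimes w_j\phi(x).$$
So the finite-dimensional space $\sum_jv_jf$ is stable under left multiplication by $x$. The $v_j$ therefore lie in $M$, and the last $n-r$ rows of $\Delta$ vanish.

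The lower right block of $\phi(y)$ describes the action of $y$ on $E/MH$. We have just shown that it defines a ring homomorphism
$$f\longrightarrow{\rm M}_{n-r}\Big(\bigcap_{i\notin J}\ker d_i\Big).$$
If $r<n$, this homomorphism is injective. That is impossible, since $|f|>|k|$ and the target has cardinality at most $|k|$. Hence $MH=E$.

\medskip\noindent\emph{Step 3: the structure of $M$.}
Let $M=\bigoplus_PM_P$ be the primary decomposition, where $P$ runs over the monic irreducible polynomials of $f[X]$ with $M_P\ne0$. Each $M_P$ is an $f$-bimodule, and $M_Pu_\lambda=M_{\lambda^{-1}P}$. By Step 1, no such $P$ lies in $c[X]$. So $\Lambda$ permutes these polynomials freely, by \eqref{eq:free}. Let $V$ be the sum of the $M_P$ over a set of representatives of the orbits. Then $M=\bigoplus_\lambda Vu_\lambda$, and \eqref{eq:direct} shows that $V$ has finite right dimension over $f$.

It follows that $M$ is the set of all $v\in E$ that generate an $f$-bimodule of finite right dimension. This set is a subring of $E$ containing $f[\Lambda]$.

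We refine the decomposition to $M=\bigoplus_\mm M_\mm$, where $\mm$ runs over the maximal ideals of $f\otimes_\Zz f$ with $M_\mm\ne0$. Each $M_\mm$ lies in some $M_P$, so it has finite right dimension. We have
$$u_\lambda M_\mm u_\mu^{-1}=M_{(\lambda\otimes\mu)\mm}.$$
The action of $1\otimes\Lambda$ on these ideals is free and has finitely many orbits. By Lemma \ref{lem:group} 1), the action of $\Lambda\otimes1$ preserves each orbit. So, for each $\mm$, there is a homomorphism $\delta:\Lambda\to\Lambda$ such that $\lambda\otimes\delta(\lambda)$ preserves $\mm$ for all $\lambda$.

The field $r_\mm=(f\otimes f)/\mm$ is finite over $1\otimes f$. If $\delta(\lambda)=1$, then $\lambda\otimes1$ induces an automorphism of this finite extension. A power of $\lambda$ is then trivial on $f$, and so $\lambda=1$. Thus $\delta$ is injective, and hence bijective by Lemma \ref{lem:group} 1). Let $\mu\in\Lambda$ act on $r_\mm$ through $\delta^{-1}(\mu)\otimes\mu$. Corollary \ref{cor:etale} shows that every eigenvalue $\theta$ of $M_\mm$ satisfies
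\begin{equation}\label{eq:equivariant}
\theta(f)\subseteq\omega_{\overline c},\qquad\theta\circ\lambda=\delta(\lambda)\circ\theta\quad(\lambda\in\Lambda).
\end{equation}

\medskip\noindent\emph{Step 4: a grading of $M$.}
Let $\theta$ be an eigenvalue of $M_\mm$. By \eqref{eq:free} and \eqref{eq:equivariant}, $\theta(y)$ lies in $\overline c$ if and only if $y\in c$. If $c=k$, this gives $\theta(k)\subseteq k$. If $c$ is central in $E$, then $\theta$ is the identity on $c$. In both cases, $\sigma=\theta|_k$ is an endomorphism of $k$. By Lemma \ref{lem:franchis}, for each $s\in S$ there is a unique $\pi(s)\in S$ such that
$$\theta(a_s^{\Gg})\subseteq a_{\pi(s)}.$$
The pair $\tau=(\sigma,\pi)$ depends only on $\mm$, because $\Gal(\omega_{\overline c}/f)$ fixes $k$ and preserves each $a_s$. We call $\tau$ the \emph{type} of $\mm$.

Let $T$ be the set of types that occur, and let $M^\tau$ be the sum of the $M_\mm$ of type $\tau$. We compose pairs componentwise, and we identify $\lambda\in\Lambda$ with $({\rm id}_k,\lambda)$. We claim that
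\begin{equation}\label{eq:grading}
M^\tau M^{\tau'}\subseteq M^{\tau'\tau}.
\end{equation}
Indeed, let $\mm$ and $\mm'$ have types $(\sigma,\pi)$ and $(\sigma',\pi')$. By Lemma \ref{lem:eigen}, an eigenvalue of $M_\mm M_{\mm'}$ has the form $\theta''=\widetilde{\theta'}\circ\theta$. Its restriction to $k$ is $\sigma'\sigma$. The field $\theta''(a_s^\Gg)$ is algebraic over $\theta'(a_{\pi(s)}^\Gg)\subseteq a_{\pi'\pi(s)}$, and it lies in $\omega_{\overline c}$ by \eqref{eq:equivariant}. So it lies in $a_{\pi'\pi(s)}$, which proves the claim.

Since $E$ has no zero divisors, \eqref{eq:grading} shows that $T$ is a monoid. It contains $\Lambda$, because $u_\lambda\in M^{\lambda^{-1}}$.

\medskip\noindent\emph{Step 5: $T$ is a group.}
By \eqref{eq:equivariant}, we have $\tau\lambda=\delta(\lambda)\tau$, and hence $\tau\Lambda=\Lambda\tau$. By Step 3, there are only finitely many of these cosets. In particular, the first components $\sigma$ form a finite monoid of injective maps, so they are automorphisms of $k$. Each eigenvalue therefore preserves algebraic independence over $k$. As the $a_s$ have transcendence degree $1$, each $\pi$ is injective.

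We can thus cancel on the left in $T$. Given $\tau\in T$, there are $p,q\geq1$ with $\tau^{p+q}\in\tau^p\Lambda$, and then $\tau^q\in\Lambda$. Hence $T$ is a group containing $\Lambda$ with finite index.

\medskip\noindent\emph{Step 6: conclusion.}
By Lemma \ref{lem:group} 2), we have $T=\Lambda\times T_0$. Put $D=\bigoplus_{\tau\in T_0}M^\tau$. By \eqref{eq:grading}, $D$ is a subring that contains $f$ and is normalized by the $u_\lambda$, and $M=\bigoplus_\lambda Du_\lambda$. By \eqref{eq:direct} and Step 2, the map $D\otimes_fH\to E$ is bijective. So $D$ has right dimension $n$ over $f$. Having no zero divisors, it is a field. This proves 1) and 2).

A type in $T_0$ commutes with $\Lambda$, so the corresponding $\delta$ is the identity. Statement 3) now follows from \eqref{eq:equivariant} and Step 4. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:douady}, we can choose $a_0$ so that $\Gal(a_0/b)$ is the given profinite group. In \S\ref{sec:construction}, the group $\Gg$ is an arbitrary closed subgroup of $\Gal(a_0/b)$, and $\Omega$ does not depend on it. So it suffices to prove 1) and 2) in that setting. Statement 1) and the uniqueness in 2) follow from Lemma \ref{lem:galois}.

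Let $E/H$ be a finite extension. The anti-automorphism $*$ preserves $H$ and all the $\Omega^U$. Passing to opposite fields if necessary, we may therefore assume that the right degree is finite. Let $D$ be given by Proposition \ref{prop:structure} with $c=k$, and let $\Lambda$ act on $D$ through conjugation by the $u_\lambda$. We shall show that $D$ is commutative.

Left multiplication embeds $D$ in ${\rm M}_n(f)$, so $D$ satisfies a polynomial identity. By Kaplansky's theorem, $D$ has finite dimension over its centre $z$. The subring $fz$ is then a $\Lambda$-stable commutative field, finite over both $f$ and $z$. By Corollary \ref{cor:etale}, we may identify it, equivariantly and over $f$, with $\omega^U$ for an open subgroup $U$ of $\Gg$.

Now $z$ is a $\Lambda$-stable subfield of $\omega$. Apply Corollary \ref{cor:etale} to the finite extensions $\omega^{U'}/z$, where $U'$ runs over the open subgroups of $U$. We find that $\omega/z$ is Galois and that its group $\Theta$ commutes with $\Lambda$. Since $U$ has finite index in $\Theta$, Lemma \ref{lem:rigid} applies to every element of $\Theta$. Let $a$ be one of the factors $a_{(\lambda,0)}$. Then $\Theta$ fixes $k$, preserves $a$, and acts faithfully on $a$. Thus $\Theta=\Gal(a/a^\Theta)$.

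By Proposition \ref{prop:semilinear}, we have
$$D\otimes_z\omega=A\otimes_k\omega,\qquad\text{where }A=(D\otimes_z\omega)^{\rm fin}.$$
The group $\Theta$ acts on $D\otimes_z\omega$ through the second factor, with open stabilizers and with fixed ring $D$. This action is $k$-linear and commutes with $\Lambda$, so it preserves the $k$-algebra $A$. By Galois descent, $D_0=(A\otimes_ka)^\Theta$ is a finite-dimensional $a^\Theta$-algebra with $D_0\otimes_{a^\Theta}a=A\otimes_ka$. It is a subring of $D$, so it has no zero divisors. By Tsen's theorem, $D_0$ is commutative. Hence so are $A$ and $D$.

Therefore $D=z=\omega^U$. By Proposition \ref{prop:structure} 2), the subring $\sum_\lambda Du_\lambda$ is isomorphic to the Ore domain $\omega^U[\Lambda]$ over $f[\Lambda]$, and it generates the field $E$. So $E$ is $H$-isomorphic to $\omega^U(\Lambda)=\Omega^U$. \qed

\section{On finite embedding problems}

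In this last part, we prove Theorem \ref{thm:ep}.

\subsection{Solutions coming from the centre}

The argument of \cite{Beh21,BDL20} gives the following result without any hypothesis on the dimension.

\begin{prop}\label{prop:central}
Let $H$ be a field with ample centre $h$, and let $L/H$ be an outer Galois extension with finite group $\Gamma$. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on the centre $\ell$ of $L$. Suppose that $\Gamma$ acts on a finite group $N$, with $\Gamma_0$ acting trivially. Then $N\rtimes\Gamma\to\Gamma$ has a geometric solution.
\end{prop}

\begin{proof}
Since $L/H$ is outer, $\ell/h$ is a Galois extension with group $\Gamma/\Gamma_0$. By \cite[Main Theorem A]{Pop96}, the split problem $N\rtimes(\Gamma/\Gamma_0)\to\Gal(\ell/h)$ has a geometric solution $e/h(t)$ with $\ell(t)\subseteq e\subseteq\ell((t))$.

The centre of $L(t)$ is $\ell(t)$, so the ring $E=L(t)\otimes_{\ell(t)}e$ is simple. It therefore embeds in $L((t))$. Having finite dimension over $L(t)$, it is a field. The group $N\rtimes\Gamma$ acts compatibly on the two factors. The resulting action on $E$ is faithful, with fixed field $H(t)$. Finally, $E/H(t)$ is outer, because the centralizer of $H$ in $L((t))$ is the central subfield $\ell((t))$. Its Galois group is thus $N\rtimes\Gamma$.
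\end{proof}

If $H$ has finite dimension over $h$, then $\Gamma_0$ is trivial and we recover \cite[Th\'eor\`eme 1.2]{BDL20}. If $h$ is algebraically closed, then $\Gamma_0=\Gamma$ and we obtain Theorem \ref{thm:ep} 1).

\subsection{Proof of Theorem \ref{thm:ep} 2)}

We may assume that $\Gamma\ne1$. We use a theorem of Stichtenoth \cite{Sti84}, due to Greenberg \cite{Gre74} for $k=\Cc$. In characteristic $0$, it says that a function field of genus at least $2$ over $k$ has a Galois extension with group $\Gamma$ whose full group of $k$-automorphisms is $\Gamma$. So we can choose $a_0$ with
$$\Gal(a_0/b)=\Aut(a_0/k)=\Gamma.$$
Put $L=\Omega$, $H=\Omega^\Gamma$ and $c=k(t)$.

Suppose that $\alpha:G\to\Gal(L/H)$ has a geometric solution $E/H(t)$. Identify $G$ with $\Gal(E/H(t))$, so that $N=\ker\alpha$ is the subgroup fixing $L(t)$. By \S\ref{ssec:ext}, $E/H(t)$ is outer of degree $|G|$. Hence $c$ is central in $E$, and $E$ has degree $|N|$ over $L(t)=\omega_c(\Lambda)$. Apply Proposition \ref{prop:structure} to $E/L(t)$, taking the trivial group for $\Gg$. We obtain a subfield $D\supseteq\omega_c$, normalized by the $u_\lambda$, with $E=DL(t)$.

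By Proposition \ref{prop:semilinear}, we have $D=e\,\omega_c$, where $e=D^{\rm fin}$ is a finite-dimensional $c$-algebra without zero divisors. By Tsen's theorem, $e$ is a commutative field. Since $\Aut(e/c)$ is finite, $\Lambda$ acts trivially on $e$. In other words, $e$ commutes with the $u_\lambda$.

We next show that $e$ commutes with $\omega_c^\Gamma$. By Proposition \ref{prop:structure} 3), each eigenvalue $\theta$ of $D$ is a $c$-endomorphism of $\omega_c$ that preserves $\omega$ and commutes with $\Lambda$. So $D$ is the direct sum of its generalized eigenspaces $D_\theta$, and Lemma \ref{lem:eigen} gives $0\ne D_\theta D_{\theta'}\subseteq D_{\theta'\theta}$. The eigenvalues thus form a finite monoid of injective maps, that is, a finite group. By Lemma \ref{lem:rigid} and the choice of $a_0$, they all belong to $\Gamma$.

Let $y\in\omega_c^\Gamma$. Every eigenvalue fixes $y$, so the derivation $\partial:v\mapsto yv-vy$ of $D$ is nilpotent. For $v\ne0$, let $\nu(v)\geq0$ be the largest $j$ with $\partial^jv\ne0$. In characteristic $0$, Leibniz's formula gives $\nu(vw)=\nu(v)+\nu(w)$. Taking $w=v^{-1}$ shows that $\nu(v)=0$. So $\partial=0$, as required.

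Thus $e$ centralizes $H(t)=\omega_c^\Gamma(\Lambda)$. Since $E/H(t)$ is outer, $e$ lies in the centre $z$ of $E$. The map $L(t)\otimes_cz\to E$ is therefore onto, and it is injective because its source is simple. Hence $[z:c]=|N|$.

Let $G_1$ be the kernel of $G\to\Aut(z/c)$. It is a normal subgroup of index at most $|N|$. It meets $N$ trivially, because $L(t)$ and $z$ generate $E$. Hence $G=N\times G_1$. \qed

\subsection{Final remark}

In Theorem \ref{thm:main}, each finite extension of $H$ has a finite nonempty set of $H$-embeddings in $\Omega$. By compactness, every directed union of finite extensions of $H$ embeds in $\Omega$. So $\Omega$ is, up to $H$-isomorphism, the only maximal extension of this kind, and $\Gg$ is determined by $H$. This justifies calling $\Gg$ the absolute Galois group of $H$. A general skew field can have several nonisomorphic maximal algebraic extensions (see \cite[\S2.1]{Ass25}).

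Our construction is limited to characteristic $0$, which is used in particular in Lemma \ref{lem:der}. The fields obtained have infinite dimension over their centres, and the D\`ebes--Deschamps conjecture for commutative fields remains open.

\end{document}
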